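\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[letterpaper,margin=1.4in]{geometry}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ol}{\overline}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\tqed}{\leavevmode\unskip\penalty9999\hbox{}\nobreak\hfill\quad\hbox{$\triangleleft$}}

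\begin{document}

\title{Power maps and $C_{p^n}$-equivariant Mahowald invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balderrama, Hou, and Zhang determined the $C_{p^n}$-Mahowald invariant of every element of the Burnside ring $A(C_{p^{n-1}})$. We give a short proof of their theorems at all primes. The required stable maps are built from the power maps $z\mapsto z^\ell$, and a divisibility in the cyclotomic integers shows that no other degrees occur. This replaces the Segal conjecture, the space-level splitting of the image of $J$, and the computation of fixed points of Adams operations on which the original proof rests.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Degrees on fixed points}

An equivariant map between representation spheres has a degree on every fixed point set where source and target have the same dimension, and these degrees constrain one another. Fix a prime $p$, let $G=C_{p^n}$, and let $V\neq 0$ be a sum of faithful complex characters of $G$. A stable $G$-map $y\colon S^V\to S^0$ then has a degree $\Phi^{C_{p^i}}(y)\in\bbZ$ for each $1\leq i\leq n$.

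\begin{question}\label{q:degrees}
Which elements of $\bbZ^n$ occur as the degrees of some $y\in\pi_VS_G$?
\tqed
\end{question}

For $C_2$ the answer was conjectured by Bredon and proved by Landweber \cite{Lan69}, and for $C_p$ with $p$ odd it is due to Iriye \cite{Iri89}. Bruner and Greenlees \cite{BG95} connected the question to the Mahowald invariants of the powers of $p$. These were computed by Mahowald and Ravenel \cite{MR93}, and again for $p=2$ by Guillou and Isaksen \cite{GI20}. Balderrama, Hou, and Zhang \cite{BHZ24} answered Question~\ref{q:degrees} for all $n$ by defining and computing a $C_{p^n}$-Mahowald invariant. The purpose of this paper is to give a simpler proof of their computation.

\subsection{\texorpdfstring{$C_{p^n}$}{Cpn}-Mahowald invariants}

For $X\in A(C_{p^{n-1}})$, the invariant $M(X)=M_{C_{p^n}}(X)\subset\pi_kS$ is the set of classes detecting $X$ in the Tate spectral sequence of $G$; we recall the definition in Subsection~\ref{ssec:filtration}. Write $|M(X)|=k$, and put
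\[
\Gamma_k=\{X\in A(C_{p^{n-1}}):|M(X)|\geq k\},\qquad \phi(X)=\big(|X^{C_{p^{i-1}}}|\big)_{1\leq i\leq n}\in\bbZ^n.
\]

\begin{defn}\label{def:basis}
Let $\varphi_s=p^{s-1}(p-1)$. For $1\leq s\leq n$ and $k\geq1$, define $f_{s,k}\in\bbZ^n$ by
\[
f_{s,k}(i)=\begin{cases}p^{\,n-s+p^{s-i}\ceil{\frac{k+1}{2\varphi_s}}}&i\leq s,\\ 0&i>s,\end{cases}
\]
except that this vector is doubled in the following two cases:
\begin{enumerate}
\item[(E1)] $p=2$, $s=1$, and $k\equiv4,5\pmod 8$;
\item[(E2)] $p=2$, $s=n\leq2$, and $k\equiv3\pmod 8$.
\end{enumerate}
These are the functions $f^{p,n}_{s,k}$ of \cite[\S1.2]{BHZ24}, where the exceptions are tabulated.
\tqed
\end{defn}

The main theorems of \cite{BHZ24} are the following.

\begin{theorem}\label{thm:filtration}
For every $k\geq1$, the vectors $f_{1,k},\ldots,f_{n,k}$ are a basis of $\phi(\Gamma_k)$.
\tqed
\end{theorem}

\begin{theorem}\label{thm:values}
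There are generators $j_k\in\pi_kS$ of the $p$-torsion in the image of $J$, not depending on $n$, with the following property. Let $|M(X)|=k\geq1$ and $\phi(X)=\sum_sc_sf_{s,k}$.
\begin{enumerate}
\item If $p$ is odd, then $k=2p^{l-1}c(p-1)-1$ with $l\geq 1$ and $p\nmid c$, the class $j_k$ has order $p^l$, and $M(X)$ contains $\sum_{s\leq\min(n,l)}p^{l-s}c_s\,j_k$.
\item If $p=2$, then $k\equiv1,2,3,7\pmod8$, and:
\begin{enumerate}
\item If $k=1$, then $M(X)$ contains $\eta$.
\item If $k=8l+1>1$, then $M(X)$ contains $P^l\eta$ and $P^l\eta+P^{l-1}\eta\epsilon$. Both have nonzero image in $\pi_kKO$.
\item If $k=8l+2$, then $n\leq2$ and $M(X)$ contains $P^l\eta^2$.
\item If $k=8l+3$, then $j_k$ has order $8$, and $M(X)$ contains $4j_k$ if $n=1$, $(2c_2-2c_1)j_k$ if $n=2$, and $(c_2-2c_1)j_k$ if $n\geq3$.
\item If $k=2^lc-1$ with $c$ odd and $l\geq3$, then $j_k$ has order $2^{l+1}$, and $M(X)$ contains $\sum_{s\leq\min(n,l)}2^{l+1-s}c_s\,j_k$.
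\end{enumerate}
\end{enumerate}
In each case $M(X)$ contains no other element of the subgroup generated by the classes named. In particular, $j_k\notin M(X)$ in case (2e).
\tqed
\end{theorem}

Here $P^lx$ denotes the last term of a sequence $x=x_0,\ldots,x_l$ of classes of order $2$ with $x_{i+1}\in\langle x_i,2,8\sigma\rangle$. We construct one choice of $P^l\eta$ that works for all $n$ and $X$, take $P^l\eta^2=\eta P^l\eta$, and allow $P^{l-1}\eta\epsilon=\eta P^{l-1}\epsilon$ for any choice of $P^{l-1}\epsilon$. See also Remark~\ref{rmk:summand}.

\begin{cor}\label{cor:degrees}
If $V$ is a sum of $r\geq1$ faithful complex characters of $G$, then the degrees of the elements of $\pi_VS_G$ form the lattice with basis $f_{1,2r},\ldots,f_{n,2r}$.
\tqed
\end{cor}

\subsection{The method}

In \cite{BHZ24}, the Segal conjecture and the space-level form of the Adams conjecture identify $\Gamma_k$ with the fixed points of an Adams operation on equivariant $KO$-theory. The fixed points are found for $KU$ by induction, and are then carried to $KO$ through a descent spectral sequence. Our proof has three steps instead.
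\begin{enumerate}
\item An element of high filtration is divisible by a $K$-theory Euler class. Evaluating at one root of unity gives a divisibility condition on its last nonzero degree (Lemma~\ref{lem:divisibility}). The vectors $f_{s,k}$ are triangular, so it only remains to realize them.
\item For $k\equiv3\pmod4$, power maps turn a rational representation divisible by the Euler class into a unit of $A(G)_{(p)}$ that is $1$ modulo filtration $k$. This holds because the double cover $S^2\to\bbR P^2$ is stably null (Lemma~\ref{lem:vanishing}). A determinant shows that these units account for everything (Theorem~\ref{thm:realization}), and the $e$-invariant identifies the Mahowald invariants.
\item Two $2$-primary families remain, and they are obtained by taking products.
\end{enumerate}
We use equivariant Bott periodicity, the infinite loop structure on the $J$-homomorphism, and standard facts about low stems and projective spaces. Theorem~\ref{thm:values} also uses the order of the image of $J$ \cite{Ada66,Qui71}, which is part of its statement. No result of \cite{BHZ24} is used.

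Several ingredients have earlier sources. The representations $V_r$ and the classes $t_se_r$ below are those of \cite{BHZ24}. Step (1) is a type of argument familiar from Borsuk--Ulam theorems \cite{Bar90,Cra22}. Power maps go back to Adams \cite{Ada63}, and their equivariant use to Atiyah--Tall \cite{AT69} and tom Dieck \cite{tD79}. Passing to the normalizer of a torus is the device of Becker and Gottlieb \cite{BG75}, and Lemma~\ref{lem:vanishing} was suggested by Brumfiel and Madsen's evaluation of the associated transfer \cite{BM76}. Step (3) is a Toda bracket version of the Cartan formula for Mahowald invariants \cite{Bru98}.

\subsection{Notation}\label{ssec:notation}

\begin{itemize}
\item $G=C_{p^n}\subset U(1)$ has tautological character $L$ and regular representation $\rho$. For $u\in RU(G)$, we write $u(i)$ for the value of its character at the standard generator of $C_{p^i}$. Thus $u(0)=\dim u$.
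\item $RO(G)\subset RU(G)$ consists of the self-conjugate classes. The quaternionic classes $RSp(G)\subset RO(G)$ are those containing every real one-dimensional character with even multiplicity.
\item $t_s=\bbC[G/C_{p^s}]$ is the sum of the characters trivial on $C_{p^s}$. The classes $t_0,\ldots,t_n$ are a basis of the Galois-invariant subring of $RU(G)$, which we therefore identify with $A(G)=\pi_0S_G$. For $Y\in A(G)$ we have $Y(i)=|Y^{C_{p^i}}|$.
\item The augmentation ideal $I(G)\subset A(G)$ is regarded as a lattice in $\bbZ^n$ via $Y\mapsto(Y(1),\ldots,Y(n))$.
\item $d_1<d_3<d_5<\cdots$ are the positive integers prime to $p$, and $d_{2i}=-d_{2i-1}$. We put $V_r=L^{d_1}\oplus\cdots\oplus L^{d_r}$ and $e_r=\prod_{i\leq r}(1-L^{d_i})$.
\item For even $r$, we put $(R_r,a_r)=(RO(G),1)$ if $4\mid r$, and $(R_r,a_r)=(RSp(G),2)$ otherwise.
\item $\pi^0$ denotes unreduced stable cohomotopy.
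\end{itemize}

\section{Lens spaces and \texorpdfstring{$K$}{K}-theory}

In Subsection~\ref{ssec:filtration} we restate the problem in terms of the stable cohomotopy of lens spaces. In Subsection~\ref{ssec:euler} we derive all the necessary conditions from $K$-theory.

\subsection{The Mahowald filtration}\label{ssec:filtration}

Give $EG=S(V_\infty)$ its standard cell structure, with one free cell in each dimension and $EG^{\leq2r-1}=S(V_r)$. Write $B^k=EG^{\leq k}/G$, and let $\kappa\colon B^k_+\to S^k$ be the collapse onto the top cell. For odd $k$ we normalize $\kappa$ to have degree one on the lens space $B^k$.

\begin{defn}
Let $k\geq1$. A class $y\in\pi_kS$ \emph{represents} $Y\in A(G)$ if the map
\[
A(G)\to\pi^0_G(EG^{\leq k})\cong\pi^0(B^k)
\]
sends $Y$ to $y\kappa$. Let $\fm_k\subset A(G)$ be the set of elements represented by some class in $\pi_kS$.
\tqed
\end{defn}

Representatives are additive. By exactness, $\fm_k$ is the kernel of $A(G)\to\pi^0(B^{k-1})$. Thus $\fm_1=I(G)$, and $0\in\pi_kS$ represents $Y$ exactly when $Y\in\fm_{k+1}$. The reduced homology of an even skeleton of $BG$ is a finite $p$-group, so the image of $I(G)$ in any $\pi^0(B^k)$ is a finite $p$-group. Hence $\fm_k$ has $p$-power index in $I(G)$, and the $p$-primary component of a representative is again a representative.

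The spectral sequence defining $M$ comes from a filtration
\[
\cdots\to F^2\to F^1\to F^0=S_G\to F^{-1}\to\cdots\to\widetilde EG,
\]
in which $F^k$, for $k\geq1$, is the fiber of the map from $S_G$ to the dual $D(EG^{\leq k-1}_+)$. An element $X\in\pi_0^G\widetilde EG=A(C_{p^{n-1}})$ lies in $\Gamma_k$ if it lifts to $F^k$. For $k$ maximal, $M(X)$ is the set of images of such lifts in $\pi_0^G(F^k/F^{k+1})=\pi_kS$. Conventions for this last identification may differ by a sign depending on $k$, which is absorbed in the choice of $j_k$.

\begin{lemma}\label{lem:translation}
For $k\geq1$ we have $\phi(\Gamma_k)=\fm_k$ inside $\bbZ^n$. If $|M(X)|=k$, then $M(X)$ is the set of classes in $\pi_kS$ that represent $\phi(X)\in\fm_k$.
\end{lemma}
\begin{proof}
The map $\pi_0^GF^0\to\pi_0^G\widetilde EG$ is $Y\mapsto Y^{C_p}$, and $\phi(Y^{C_p})=(Y(1),\ldots,Y(n))$. The image of $\pi_0^GF^k$ in $A(G)$ is $\fm_k\subset I(G)$. This proves the first claim, and shows that the lifts of $X$ to $F^k$ are the lifts of $\phi(X)\in I(G)$. The second claim follows because $F^k$ is the homotopy pullback of
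\[
S_G\to D(EG^{\leq k}_+)\leftarrow F^k/F^{k+1},
\]
and the right-hand map induces $y\mapsto y\kappa$.
\end{proof}

\subsection{Euler classes and the \texorpdfstring{$e$}{e}-invariant}\label{ssec:euler}

Let $r\geq1$. By equivariant Bott periodicity \cite{Ati68}, $\widetilde{KU}_G(S^{V_r})=RU(G)\beta_r$ for a class $\beta_r$ that restricts to $e_r$ on $S^0$. If $r$ is even, then $V_r$ is quaternionic and complexification identifies $\widetilde{KO}_G(S^{V_r})$ with $R_r\beta_r$. (For $r\equiv2\pmod 4$, apply real periodicity to $V_r\oplus\mathbb H$ and use $KO_G^4(\ast)=RSp(G)$.)

The character of $e_r$ vanishes only at the identity. So the elements of $RU(G)$ killed by $e_r$ are the multiples of $\rho$, and those of $R_r$ are the multiples of $a_r\rho$. If $\varphi_i\mid r$, then $d_1,\ldots,d_r$ run through the units modulo $p^i$ exactly $r/\varphi_i$ times. The $p^i$th cyclotomic polynomial takes the value $p$ at $1$, and so
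\begin{equation}\label{eq:euler}
e_r\text{ takes the value }p^{r/\varphi_i}\text{ on all elements of order }p^i\qquad(i\geq1,\ \varphi_i\mid r).
\end{equation}

Let $y\in\pi_{2r-1}S$ have cofiber $C_y=S^0\cup_ye^{2r}$, and let $\xi\in\widetilde{KU}(C_y)$ extend $1$. Write $\ch_r(\xi)\in\bbQ$ for the value of its Chern character on the top cell. If $r$ is even, then $\xi$ can be chosen real, and the real $e$-invariant is the homomorphism
\[
e_\bbR\colon\pi_{2r-1}S\to\bbQ/\bbZ,\qquad e_\bbR(y)=\ch_r(\xi)/a_r.
\]

\begin{prop}\label{prop:detection}
Let $r\geq1$.
\begin{enumerate}
\item If $Y\in\fm_{2r}$, then $Y=e_ru$ with $\dim u=0$, and with $u\in R_r$ if $r$ is even.
\item If $r$ is even and $y\in\pi_{2r-1}S$ represents $Y$, then $Y=e_ru$ for some $u\in R_r$, and every such $u$ satisfies $e_\bbR(y)=\dim u/(a_rp^n)$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $y\in\pi_{2r-1}S$ represents $Y$. Then the left square in
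\[
\begin{tikzcd}
S(V_r)_+\ar[r]\ar[d]&S^0\ar[r]\ar[d,"Y"]&S^{V_r}\ar[d,dashed,"g"]\\
S^{2r-1}\ar[r,"y"]&S^0\ar[r]&C_y
\end{tikzcd}
\]
commutes in $G$-spectra. Here $G$ acts trivially on the bottom row, and the left vertical map is the projection to $B^{2r-1}_+$ followed by $\kappa$. The induced map $g$ has degree $p^n$ on the top cell. Write $g^*\xi=u\beta_r$, so that $u\in R_r$ if $r$ is even and $\xi$ is real. Restricting to $S^0$ gives $e_ru=Y$. Forgetting the action and taking Chern characters gives $\dim u=p^n\ch_r(\xi)$, where the sign of $\ch_r$ is normalized by the Bott class.

For (1), take $y=0$ and pull $\xi$ back along a retraction $C_y\to S^0$. For (2), note that $u\in R_r$ is determined by $Y$ up to a multiple of $a_r\rho$.
\end{proof}

\begin{lemma}\label{lem:divisibility}
If $Y\in\fm_k$ and $Y(i)=0$ for all $i>s$, then $f_{s,k}(s)$ divides $Y(s)$.
\end{lemma}
\begin{proof}
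Let $r=\lfloor k/2\rfloor$ and write $Y=e_ru$ as in Proposition~\ref{prop:detection}(1), taking $u=Y$ if $r=0$. Regard $u$ as a polynomial in $L$ of degree less than $p^n$. It vanishes at $1$ and at the roots of unity of order $p^i$ for $s<i\leq n$, so
\[
u=(L-1)\cdot\frac{L^{p^n}-1}{L^{p^s}-1}\cdot u',\qquad u'\in\bbZ[L].
\]
Evaluating at a primitive $p^s$th root of unity $\zeta$ gives $Y(s)\in p^{n-s}(1-\zeta)^{r+1}\bbZ[\zeta]$. As $1-\zeta$ has $p$-adic valuation $1/\varphi_s$, the integer $Y(s)$ has valuation at least
\[
n-s+\ceil{\frac{r+1}{\varphi_s}}=n-s+\ceil{\frac{k+1}{2\varphi_s}}.
\]

It remains to find one more factor of $2$ in the exceptional cases. In case (E1), $u'$ is constant for degree reasons. It is even because $u$ is quaternionic and has constant term $-u'$. In case (E2), Proposition~\ref{prop:detection}(2) gives $Y=e_{r+1}u''$ with $u''$ quaternionic. Quaternionic characters of $C_2$ and $C_4$ take even integer values, so \eqref{eq:euler} gives the claim.
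\end{proof}

\section{Power maps}

This section proves the converse of Proposition~\ref{prop:detection}(2). The geometric input is in Subsection~\ref{ssec:vanishing}, and it is applied to the Burnside ring in Subsection~\ref{ssec:units}. Throughout, we fix
\[
\ell=1+2p,\qquad r=2m\geq2,\qquad k=2r-1.
\]

\subsection{A vanishing lemma}\label{ssec:vanishing}

Sending a virtual vector bundle to its $p$-local stable spherical fibration defines a map of spectra $ko\to\operatorname{pic}(S_{(p)})$; see \cite{May77}. Let $E$ be its fiber, so that $\Omega^\infty E=GL_1(S_{(p)})/O$. Stable maps act on $E^0$, and for a finite complex $Z$ there is an exact sequence
\begin{equation}\label{eq:jsequence}
KO^{-1}(Z)\xrightarrow{\ J\ }\big(\pi^0(Z)_{(p)}\big)^\times\to E^0(Z).
\end{equation}

Let $H$ be a compact Lie group, and let $U\to U'$ be a proper equivariant map of degree prime to $p$ between real representations of equal dimension. This map trivializes the $p$-local spherical fibration of $U-U'$ over $BH$, and so defines a class in $E^0(BH)$. The class is natural in $H$, additive under direct sums, and unchanged if $U$ or $U'$ is replaced by an isomorphic representation. If $U=U'$, it is the image of the unit defined by the resulting self-map of $S^U$.

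\begin{construction}
Let $H$ act on $U=\bbC^a$ by monomial matrices. Raising all matrix entries to the $\ell$th power gives a second representation $U'$, and the \emph{power map}
\[
\psi\colon U\to U',\qquad\psi(z_1,\ldots,z_a)=(z_1^\ell,\ldots,z_a^\ell)
\]
is equivariant, proper, surjective, and of degree $\ell^a$. For abelian $H$, applying this to characters and extending additively gives a natural homomorphism $\gamma\colon RU(H)\to E^0(BH)$.
\tqed
\end{construction}

\begin{lemma}\label{lem:vanishing}
For every $u\in R_r$, there is a class $v\in RU(G)$ such that $v+\ol v=e_ru$ and $\gamma(v)$ restricts to zero in $E^0(B^k)$.
\end{lemma}
\begin{proof}
By additivity, we may assume that $u$ is an actual representation with an antilinear equivariant map $\tau$ satisfying $\tau^2=(-1)^m$. Choose a basis of $G$-eigenvectors that $\tau$ permutes up to sign. Let $T\subset SU(2)$ be the diagonal torus and $N$ its normalizer. Then $N$ acts on $\bbC^2$ by monomial matrices, commuting with $\tau(z,w)=(-\ol w,\ol z)$. Hence
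\[
U=(\bbC^2)^{\otimes m}\otimes u
\]
is a monomial representation of $N^m\times G$. The tensor product of the maps $\tau$ is a real structure on $U$, again denoted $\tau$, given by complex conjugation followed by a signed permutation of the coordinates.

As $\ell$ is odd, $\psi$ commutes with $\tau$. As $\psi$ is surjective, $\tau$ is also equivariant on $U'$. So $\psi$ restricts to a map $U^\tau\to(U')^\tau$ of real representations. Let $U_1\subset U$ be the subspace belonging to the first coordinate line of the first factor $\bbC^2$. Then $U=U_1\oplus\tau U_1$, and projection identifies $U^\tau\to(U')^\tau$ with the power map of $U_1$, equivariantly for $T^m\times G$. Writing $x_1,\ldots,x_m$ for the standard characters of $T^m$, we have constructed a class
\[
\Psi\in E^0(BN^m\times BG)\qquad\text{that restricts to}\qquad\gamma\Big(x_1\prod_{i=2}^m(x_i+x_i^{-1})\cdot u\Big)
\]
on $BT^m\times BG$.

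Let $\delta\colon\Sigma^\infty_+BT\to\Sigma^\infty_+BN$ be the map induced by the trivial homomorphism minus the map induced by the inclusion. Expanding $\delta^{\wedge m}$ into $2^m$ terms and using the naturality of $\gamma$, we find
\begin{equation}\label{eq:universal}
(\delta^{\wedge m}\wedge1)^*\Psi=\gamma\Big((1-x_1)\prod_{i=2}^m(2-x_i-x_i^{-1})\cdot u\Big).
\end{equation}

The $3$-skeleton of $BT=\bbC P^\infty$ is $S^2=SU(2)/T$, and its map to $BN$ factors through the double cover $S^2\to\bbR P^2=SU(2)/N$. This double cover attaches the top cell of the parallelizable manifold $\bbR P^3$, so it is stably null. Therefore $\delta$ factors through $\bbC P^\infty/S^2$, and $\delta^{\wedge m}\wedge1$ factors through a spectrum with no cells below dimension $4m=k+1$. It follows that the class \eqref{eq:universal} vanishes on every complex of dimension $k$.

Now let $v$ be the restriction of the virtual representation in \eqref{eq:universal} along
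\[
(L^{d_1},L^{d_3},\ldots,L^{d_{r-1}},\mathrm{id})\colon G\to T^m\times G.
\]
Then $\gamma(v)$ vanishes on $B^k$, and $v+\ol v=e_ru$ because $(1-x)(1-x^{-1})=2-x-x^{-1}$.
\end{proof}

\subsection{Units in the Burnside ring}\label{ssec:units}

Let $\Lambda=A(G)\cap e_rR_r$, and let $K\subset\fm_k$ be the subgroup of elements represented by a class in the image of $J\colon\pi_kO\to\pi_kS$. By Proposition~\ref{prop:detection}(2),
\[
\fm_{k+1}\subset K\subset\fm_k\subset\Lambda\subset I(G)\subset\bbZ^n.
\]
For $Y\in I(G)$ and $1\leq i\leq n$, the average of the character of $Y$ over $C_{p^i}$ is
\[
\av_i(Y)=p^{-i}\big(\varphi_1Y(1)+\cdots+\varphi_iY(i)\big).
\]

\begin{lemma}\label{lem:units}
For every $Y\in\Lambda$, the numbers $\av_i(Y)/2$ are integers, and there is an element $\theta\in1+K_{(p)}$ with $\theta(i)=\pm\ell^{\av_i(Y)/2}$ for $1\leq i\leq n$.
\end{lemma}
\begin{proof}
Choose $v$ as in Lemma~\ref{lem:vanishing} with $v+\ol v=Y$, so that $\av_i(Y)/2=\dim v^{C_{p^i}}$. Write $v=U_+-U_-$, where $U_\pm$ are sums of characters and $U_-$ is a multiple of $\rho$. The classes $U_\pm+\ol{U}_\pm$ are Galois-invariant, so $U_\pm'\cong U_\pm$ as real representations. Through these isomorphisms, the power maps become self-maps of $S^{U_\pm}$, that is, elements $\theta_\pm\in A(G)$. Their degrees on $H$-fixed points are $\ell^{\dim U_\pm^H}$ up to sign, so they are units in $A(G)_{(p)}$. The quotient $\theta_+/\theta_-$ has the required degrees, and it maps to $\gamma(v)$. By \eqref{eq:jsequence}, its restriction to $B^k$ is $J(\omega)$ for some $\omega\in KO^{-1}(B^k)$.

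Since $KO^{-1}(B^k)=KO_G^{-1}(S(V_r))$, there is an exact sequence
\[
KO_G^{-1}(\ast)\to KO^{-1}(B^k)\xrightarrow{\ \partial\ }R_r\xrightarrow{\ e_r\ }RO(G),
\]
and so the image of $\partial$ is generated by $a_r\rho$. Let $\omega_0$ be the pullback along $\kappa$ of a generator of $\pi_kO$. The map $S(V_r)\to S^k$ has degree $p^n$, so $\dim\partial\omega_0=\pm a_rp^n$, and $\partial\omega_0$ generates the image of $\partial$. Thus $\omega$ is the sum of a multiple of $\omega_0$ and a class from $KO_G^{-1}(\ast)$.

The map $J$ sends the first summand to $1+y\kappa$, with $y\in\pi_kS$ in the image of $J$. The second summand is given by a linear automorphism of a real $G$-representation, so $J$ sends it to the restriction of a unit $\theta_0\in A(G)^\times$. All degrees of $\theta_0$ are $\pm1$, and we may take $\theta=\theta_+/(\theta_-\theta_0)$.
\end{proof}

\begin{theorem}\label{thm:realization}
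We have $\fm_k=A(G)\cap e_rR_r$, and every element of this group is represented by a $p$-torsion class in the image of $J$.
\end{theorem}
\begin{proof}
We must show that $K=\Lambda$. The index of $K$ in $\Lambda$ is a power of $p$, so it suffices to prove that their closures in $\bbZ_p^n$ satisfy $\vol\ol K\geq\vol\ol\Lambda$ for Haar measure.

The linear map $Y\mapsto(\av_i(Y)/2)_i$ is triangular, with every diagonal entry equal to $(p-1)/(2p)$. It therefore multiplies volumes by $|2p|_p^{-n}$. The bijection $\bbZ_p\to1+2p\bbZ_p$ given by $x\mapsto\ell^x$ multiplies volumes by $|2p|_p$. Hence the set
\[
\Theta=\big\{(\ell^{\av_i(Y)/2})_i:Y\in\ol\Lambda\big\}\subset(1+2p\bbZ_p)^n
\]
has the same volume as $\ol\Lambda$. By Lemma~\ref{lem:units} and continuity, $\Theta$ is covered by the closed sets $\varsigma(1+\ol K)$ for $\varsigma\in\{\pm1\}^n$. The sets $\varsigma\Theta$ are pairwise disjoint, so
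\[
\vol\Theta\leq\sum_\varsigma\vol\big(\Theta\cap\varsigma(1+\ol K)\big)=\sum_\varsigma\vol\big(\varsigma\Theta\cap(1+\ol K)\big)\leq\vol\ol K.\qedhere
\]
\end{proof}

\section{Mahowald invariants of the Burnside ring}

We now find representatives for the vectors $f_{s,k}$. Those in the image of $J$ are treated in Subsection~\ref{ssec:imj}, and the remaining ones in Subsection~\ref{ssec:eta}. The main theorems follow in Subsection~\ref{ssec:proofs}.

\subsection{Degrees \texorpdfstring{$4m-1$}{4m-1}}\label{ssec:imj}

\begin{prop}\label{prop:imj}
Let $k=2r-1$ with $r$ even. Then $f_{s,k}\in\fm_k$, and every $y\in\pi_kS$ that represents it satisfies
\[
e_\bbR(y)=\begin{cases}
0&\text{if }\varphi_s\nmid r,\\
p^{-s}&\text{if }\varphi_s\mid r\text{ and }4\mid r,\\
2^{-n}&\text{in case (E2)},\\
(p^{-s}-1)/2&\text{otherwise}.
\end{cases}
\]
\end{prop}
\begin{proof}
By Theorem~\ref{thm:realization} and Proposition~\ref{prop:detection}(2), it suffices to write $f_{s,k}=e_ru$ with $u\in R_r$ and to compute $\dim u/(a_rp^n)$. Let $r'\geq r$ be the least multiple of $\varphi_s$ that is at least $r$; it is even. The character of $t_s$ is $p^{n-s}$ on $C_{p^s}$ and zero elsewhere. By \eqref{eq:euler}, the class $t_se_{r'}$ lies in $I(G)$ and equals $f_{s,k}$, or half of it in case (E2).

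Suppose that $r'>r$, and take $u=t_s\prod_{r<i\leq r'}(1-L^{d_i})$. This class is self-conjugate of dimension $0$, so it lies in $R_r$ if $4\mid r$ or $p$ is odd. If $p=2$ and $4\nmid r$, then $4\mid r'$. In that case $u$ is $t_s$ times an odd number of quaternionic classes $2-L^d-L^{-d}$, and again $u\in R_r$.

Suppose that $r'=r$. If $4\mid r$, take $u=t_s$. In case (E2), take $u=2$. Otherwise $p$ is odd or $s<n$, so $t_s$ contains each real one-dimensional character once, and we take $u=t_s-\rho$.
\end{proof}

\subsection{Degrees \texorpdfstring{$8l+1$ and $8l+2$}{8l+1 and 8l+2}}\label{ssec:eta}

In this subsection $p=2$. Let $S/a=S^0\cup_ae^1$, with inclusion $\iota\colon S^0\to S/a$ and collapse $q\colon S/a\to S^1$. We omit suspensions from the notation for maps. The quotient $B_b^{b+1}=B^{b+1}/B^{b-1}$ is $\Sigma^bS/|G|$ for odd $b$, and is $S^b\vee S^{b+1}$ for even $b$.

A class $y\in\pi_kS$ represents $Y$ if and only if the image of $Y$ in $\pi^0(BG)$ has a \emph{lift} $BG/B^{k-1}\to S$ that restricts to $y$ on the bottom cell. Given lifts of $Y\in\fm_k$ and $Y'\in\fm_7$, a cellular approximation of the diagonal gives a lift of $YY'$, which restricts to a composite
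\begin{equation}\label{eq:product}
B_{k+7}^{k+8}\xrightarrow{\ \Delta\ }B_k^{k+1}\wedge B_7^8\to S.
\end{equation}
If this composite factors through a class on the top cell $S^{k+8}$, that class represents $YY'$.

\begin{prop}\label{prop:eta}
There are classes $\mu_l\in\pi_{8l+1}S$ with $\mu_0=\eta$, $2\mu_l=0$, and $\mu_{l+1}\in\langle\mu_l,2,8\sigma\rangle$, such that:
\begin{enumerate}
\item $\mu_l+\eta z$ represents $f_{1,8l+1}$ and is nonzero in $\pi_{8l+1}KO$, for every $n$ and every $z\in\pi_{8l}S$ with $2z=0$;
\item $\eta\mu_l$ represents $f_{n,8l+2}$ if $n\leq2$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $h=1-L=(2)\in I(C_2)$ and $w=2-L-L^{-1}=(4,2)\in I(C_4)$, so that $w$ restricts to $h^2$. We first construct $\mu_l$ by induction so that $\mu_l$ represents $h^{4l+1}$ and $\eta\mu_l$ represents $w^{2l+1}$.

We have $h\in\fm_1$. Also $w\in\fm_2$, because $w$ is an oriented virtual real representation and $\pi_1S\cong\pi_1KO$. By Lemma~\ref{lem:divisibility}, $h\notin\fm_2$ and $w\notin\fm_3$. So they are represented by the nonzero classes $\eta$ and $\eta^2$, which starts the induction.

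Choose a lift of $w^2=f_{2,7}\in\fm_7$, and pull it back along a cellular map $BC_2\to BC_4$ to a lift of $h^4=f_{1,7}$. This cellular map has odd degree on even-dimensional cells, as is seen in mod $2$ cohomology. On $B_7^8$, the two lifts give maps $\alpha\colon\Sigma^7S/4\to S$ and $\ol\alpha\colon\Sigma^7S/2\to S$. The $e$-invariant is injective on $\pi_7S=\bbZ/240$, so Proposition~\ref{prop:imj} shows that $\alpha\iota$ is divisible by $4$ and $\ol\alpha\iota=8\sigma$.

\emph{The step for $C_2$.} Take $k=8l+1$. A lift of $h^{4l+1}$ gives an extension $\ol\mu$ of $\mu_l$ over $S/2$; in particular $2\mu_l=0$. The source of \eqref{eq:product} is $S^{k+7}\vee S^{k+8}$. On the first sphere the composite is a multiple of $\mu_l\cdot8\sigma=0$. On the second, $\Delta$ is a map $d\colon S^1\to S/2\wedge S/2$, and $(q\wedge1)d=\iota$ because $H^*(BC_2;\mathbb F_2)$ is polynomial. Hence $h^{4l+5}$ is represented by
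\[
\mu_{l+1}=(\ol\mu\wedge\ol\alpha)d=\ol\mu\circ(1\wedge\ol\alpha)d.
\]
This is an extension of $\mu_l$ composed with a coextension of $8\sigma$, so it lies in $\langle\mu_l,2,8\sigma\rangle$.

The condition $(q\wedge1)d=\iota$ determines $d$ up to $\eta$ on the bottom cell, where $\ol\mu\wedge\ol\alpha$ vanishes. So any map satisfying it gives the same $\mu_{l+1}$. The map $\iota\wedge1-1\wedge\iota\colon S/2\to S/2\wedge S/2$ vanishes on the bottom cell and thus equals $d'q$, and mod $2$ homology shows that $(q\wedge1)d'=\iota$. As the identity of $S/2$ has order $4$, we obtain
\begin{equation}\label{eq:mu}
\mu_{l+1}q=\mu_l\ol\alpha-8\sigma\cdot\ol\mu=\mu_l\ol\alpha.
\end{equation}

\emph{The step for $C_4$.} Take $k=8l+2$. A lift of $w^{2l+1}$ restricts to $(\eta\mu_l,x)$ on $S^k\vee S^{k+1}$ for some $x$. Now $\Delta$ has components $\Delta_0\colon S/4\to S/4$ and $\Delta_1\colon S/4\to\Sigma S/4$, and \eqref{eq:product} is
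\[
\eta\mu_l\alpha\Delta_0+x\alpha\Delta_1.
\]
For dimension reasons $\Delta_1$ is a multiple of $\iota q$. As $4$ divides $\alpha\iota$ and $4q=0$, the second term vanishes. Since $\mu_l\alpha\iota=0$, we can write $\mu_l\alpha=\mu'q$. Pulling back to $S/2$ and comparing with \eqref{eq:mu} shows that $\mu'\equiv\mu_{l+1}$ modulo $2$. Finally, $\Delta_0$ has odd degree on the top cell because $H^{\mathrm{even}}(BC_4;\mathbb F_2)$ is polynomial. So the composite is $\eta\mu_{l+1}q$, and the induction is complete.

\emph{Proof of (2).} We have $f_{2,8l+2}=w^{2l+1}$ for $C_4$, and this restricts to $f_{1,8l+2}$ for $C_2$. The claim follows, since $BC_2\to BC_4$ has odd degree on the $(8l+2)$-cell.

\emph{Proof of (1).} Take $k=8l+1$, and first let $n=1$. If $l=0$ then $z=0$. If $l\geq1$, the top cell of $\bbR P^k/\bbR P^{k-3}$ is attached to $\Sigma^{k-2}S/2$ by $\iota\eta$, as is detected by $\mathrm{Sq}^2$. Since $z$ extends over $S/2$, it follows that $\eta z\kappa=0$. Thus $\mu_l+\eta z$ represents $h^{4l+1}=2^{4l}h$. It is nonzero in $\pi_kKO$ because $h$ generates $\widetilde{KO}(\bbR P^k)\cong\bbZ/2^{4l+1}$ \cite{Ada62}.

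For general $n$, the element $f_{1,k}$ is the transfer of $h^{4l+1}$ from $C_2$ to $G$. The transfer for the covering $S(V_{4l+1})/C_2\to S(V_{4l+1})/G$ is $\pi_*S$-linear. It sends $\kappa$ to $\kappa$, because stable maps $B^k\to S^k$ are classified by their degree and the transfer preserves the top cohomology class. So it preserves representatives in degree $k$.
\end{proof}

\subsection{Proofs of the main theorems}\label{ssec:proofs}

For $k\not\equiv3\pmod4$, Definition~\ref{def:basis} gives $f_{s,k+1}=f_{s,k}$ with two exceptions. These are the vectors in Proposition~\ref{prop:eta}, namely $f_{1,8l+1}$ for $p=2$, and $f_{n,8l+2}$ for $p=2$ and $n\leq2$. For them, $f_{s,k+1}=2f_{s,k}$.

\begin{proof}[Proof of Theorem~\ref{thm:filtration}]
By Proposition~\ref{prop:imj}, we have $f_{s,k}\in\fm_k$ for $k\equiv3\pmod4$. Descending from these degrees, the observation above and Proposition~\ref{prop:eta} give $f_{s,k}\in\fm_k$ for all $k$. Given $Y\in\fm_k$, Lemma~\ref{lem:divisibility} lets us clear its coordinates in turn by subtracting multiples of $f_{n,k},f_{n-1,k},\ldots,f_{1,k}$. So these triangular vectors are a basis of $\fm_k$, which equals $\phi(\Gamma_k)$ by Lemma~\ref{lem:translation}.
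\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degrees}]
The degrees in question form the image of $\pi_VS_G\to A(G)$, which is the kernel of $A(G)\to\pi^0_G(S(V))$. Obstruction theory gives $G$-maps in both directions between $S(V)$ and $S(V_r)$, so this kernel is $\fm_{2r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
Let $Y=\phi(X)\in\fm_k\setminus\fm_{k+1}$. By Lemma~\ref{lem:translation}, we must find the representatives of $Y$. By Theorem~\ref{thm:filtration}, $f_{s,k}\neq f_{s,k+1}$ for some $s$, and this gives the stated restrictions on $k$ and $n$.

Suppose that $p=2$ and $k\equiv1,2\pmod8$. Then $\fm_k/\fm_{k+1}\cong\bbZ/2$, so $Y$ has the same representatives as the corresponding vector in Proposition~\ref{prop:eta}. Taking $P^l\eta=\mu_l$ and $z=P^{l-1}\epsilon$ proves (2a)--(2c). The other elements of the subgroups in question, namely $0$ and $\eta z$, represent $0$ and so do not represent $Y$.

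Now let $k=2r-1$ with $r$ even. By \cite{Ada66,Qui71}, $e_\bbR$ is injective on the image of $J$, whose $p$-torsion is cyclic of order $p^l$, $8$, and $2^{l+1}$ in cases (1), (2d), and (2e) respectively. In these three cases, define the generator $j_k$ by
\[
a_re_\bbR(j_k)=p^{-l},\qquad e_\bbR(j_k)=-\tfrac38,\qquad e_\bbR(j_k)=2^{-l-1}.
\]
By Theorem~\ref{thm:realization} and Proposition~\ref{prop:detection}(2), each element of $\fm_k$ is represented by exactly one multiple of $j_k$. By additivity, it suffices to find this multiple for each $f_{s,k}$, and we read it off from Proposition~\ref{prop:imj}.

In cases (1) and (2e), we have $\varphi_s\mid r$ exactly when $s\leq l$. For these $s$ the representative is $p^{l-s}j_k$ and $2^{l+1-s}j_k$ respectively, and for $s>l$ it is $0$.

In case (2d), the representative is $0$ for $s\geq3$. For $s=1<n$ and $s=2<n$, the $e$-invariants are $-\frac14$ and $-\frac38$, giving $-2j_k$ and $j_k$. For $s=n=1$ and $s=n=2$, they are $\frac12$ and $\frac14$, giving $4j_k$ and $2j_k$. When $n=1$ the coefficient $c_1$ is odd, since $0$ does not represent $Y$.
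\end{proof}

\begin{ex}
The signs in Lemma~\ref{lem:units} are needed. For $G=C_8$ and $k=3$, the basis of $\fm_3$ is $(16,0,0)$, $(8,4,0)$, $(16,4,2)$. Taking $Y=(8,4,0)$ gives a unit $\theta=(\pm25,\pm25,\pm5)$, and $\theta-1\in\fm_3$ forces $\theta=(25,25,-5)$. Then $\theta-1=9f_{2,3}-3f_{3,3}$ is represented by $j_3$, an odd multiple of $\nu$.
\tqed
\end{ex}

\begin{rmk}\label{rmk:summand}
In \cite[\S4.6]{BHZ24}, the classes in (2b) and (2c) are taken in the summand of $\pi_*S$ attached to a solution of the Adams conjecture. They could differ from ours by the indeterminacy of the Toda brackets. If one grants that splitting and the Segal conjecture \cite{Car84}, then Theorem~\ref{thm:values} follows for this choice as well.

Indeed, work $2$-locally, and let $\varpi$ be the self-map of $Q_0S^0$ that projects onto the image of $J$ space. It commutes with the map to $BO$, and $[BG,Q_0S^0]=I(G)^\wedge_2$ injects into $KO(BG)$. So $\varpi$ fixes every map $BG\to Q_0S^0$, and therefore carries $M(X)$ into itself. Thus $M(X)$ meets the summand. In degree $8l+2$ the summand is $\bbZ/2$. In degree $8l+1>1$ it is $(\bbZ/2)^2$ and contains a nonzero class $\eta z$ with $2z=0$. This class represents $0$, so $M(X)$ contains exactly the other two nonzero elements of the summand.
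\tqed
\end{rmk}

\end{document}
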